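\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\ABxe}{(\mathbf{A^B})^{x_1,\dots,x_n}_{e_1,\dots,e_n}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\st}{\: :\:}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sym}{Sym}

\title[Filtered Boolean powers and the symmetric group]
{Filtered Boolean powers of simple Mal'cev algebras and the infinite symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

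\begin{document}

\begin{abstract}
Let $\D$ be a Boolean power of a finite simple non-abelian Mal'cev algebra by the
countable atomless Boolean algebra, filtered by idempotents at finitely many points.
Mayr and Ru\v{s}kuc proved that $\D$ is $\omega$-categorical and that $\Aut\D$ has the
small index property and uncountable strong cofinality. We give a short proof, in which
one factorization lemma transfers both properties to $\Aut\D$ from the symmetric group
on a countable set. We also give short proofs of their representations of such a power
as a Fra\"iss\'e limit and as a congruence class of a free algebra.
\end{abstract}

\maketitle

\section{Introduction and main results}

The aim of this paper is to give simpler proofs of the two main theorems of Mayr and
Ru\v{s}kuc~\cite{MR:FBP} on filtered Boolean powers. We begin with the definitions and
the statements, and then compare our argument with the earlier ones.

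An algebra is \emph{Mal'cev} if the identities $m(x,x,y)=y=m(y,x,x)$ hold for one of its
terms $m$. Such an algebra is \emph{abelian} if its operations are affine with respect
to some module structure. We fix a finite simple non-abelian Mal'cev algebra $\A$, for
instance a finite simple non-abelian group. An element $e\in A$ is an \emph{idempotent}
if $\{e\}$ is a subalgebra.

Let $\B$ be the countable atomless Boolean algebra, whose Stone space is the Cantor
space $X:=2^\omega$. The continuous functions from $X$ to the discrete set $A$, with
pointwise operations, form the \emph{Boolean power} $\A^\B$. Given $n\geq0$, distinct
points $x_1,\dots,x_n\in X$ and idempotents $e_1,\dots,e_n$, not necessarily distinct,
the \emph{filtered Boolean power} $\D=\ABxe$ is the subalgebra on
\[ D:=\{f\in A^\B\st f(x_i)=e_i\text{ for }i=1,\dots,n\}. \]
The first theorem locates one of these powers in the variety generated by $\A$.

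\begin{thm}[{\cite[Theorem 1.1]{MR:FBP}}]\label{thm:rep}
Let $\D=\ABxe$, where $e_1,\dots,e_n$ are all the idempotents of $\A$.
\begin{enumerate}
\item\label{it:lim} The class $\{\A^k\st k\geq1\}$ has the joint embedding and
amalgamation properties, and $\D$ is its generalized Fra\"iss\'e limit.
\item\label{it:free} Let $\F$ be free of countably infinite rank in the variety
generated by $\A$, let $W$ be the variety generated by the proper subalgebras of $\A$,
and let $\theta$ be the least congruence with $\F/\theta\in W$. Then $\F$ embeds into
$\A^\B$, and each $\theta$-class that is a subalgebra is isomorphic to $\D$.
\end{enumerate}
\end{thm}

The automorphism group of a countable structure has the \emph{small index property}
(SIP) if each of its subgroups of index less than $2^{\aleph_0}$ contains the pointwise
stabilizer of a finite set. By an \emph{exhaustion} of a group $G$ we mean a chain of
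subsets $U_1\subseteq U_2\subseteq\dots$ with union $G$ such that $U_i^{-1}=U_i$ and
$U_iU_i\subseteq U_{i+1}$ for all $i$. If every exhaustion has $G$ as a member, then $G$
has \emph{uncountable strong cofinality}. In that case $G$ is not the union of a
countable chain of proper subgroups (\emph{uncountable cofinality}), and every
generating set $E=E^{-1}\ni1$ satisfies $E^k=G$ for some $k$ (the \emph{Bergman
property}; take $U_i=E^{2^i}$).

\begin{thm}[{\cite[Theorem 1.3]{MR:FBP}}]\label{thm:aut}
Let $\D=\ABxe$ for any $n\geq0$ and any idempotents $e_1,\dots,e_n$ of $\A$. Then
\begin{enumerate}
\item\label{it:cat} $\D$ is $\omega$-categorical;
\item\label{it:sip} $\Aut\D$ has the SIP;
\item\label{it:cof} $\Aut\D$ has uncountable strong cofinality, and hence uncountable
cofinality and the Bergman property.
\end{enumerate}
\end{thm}

For earlier results in the case of groups see Apps~\cite{Ap:BPG} and Bryant and
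Evans~\cite{BE:SIP}. In~\cite{MR:FBP}, Theorem~\ref{thm:aut}\eqref{it:cat} is deduced
from work of Macintyre and Rosenstein~\cite{MR:CRN}. For the other parts $\Aut\D$ is
split as a semidirect product over the stabilizer of $x_1,\dots,x_n$ in $\Homeo X$. The
SIP for this stabilizer is obtained by adapting proofs of Truss~\cite{Tr:IPG}, its strong
cofinality by verifying a criterion of Droste and G\"obel~\cite{DG:UCPG}, and each time
the normal factor needs a further argument. Mayr and Ru\v{s}kuc later found a second
proof~\cite{MR:AGBP}. It extends Kwiatkowska's projective Fra\"iss\'e
construction~\cite{Kw:GHC} to show that $\Aut\D$ has ample generics, which is a stronger
result, and then applies theorems of Kechris and Rosendal~\cite{KR:TAG}.

We use none of these results. A punctured neighborhood of a point of $X$ is a disjoint
union of countably many Cantor spaces, and $\Sym\N$ acts by permuting them.
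Lemma~\ref{lem:key} shows that any countable set of automorphisms of a suitable kind
supported there lies in a product of five conjugates of $\Sym\N$, and that the factors
can be chosen to fix any initial pieces that a given automorphism fixes. This transfers
both properties from $\Sym\N$, for which they are classical, and compactness of $X$ does
the rest. When $\A$ is the two-element Boolean algebra, the argument reproves the theorems
of Truss and of Droste and G\"obel on $\Homeo X$.

The two devices behind Lemma~\ref{lem:key} are known. Encoding a sequence of
transformations as commutators with one infinite product is a trick going back to
Anderson~\cite{An:ASC}, Fisher~\cite{Fi:GAH} and Galvin~\cite{Ga:GCSP}. Le Roux and
Mann~\cite[Section 2]{LM:SD} combine it with a factorization into elements of smaller
support to prove strong distortion. Bestvina, Domat and Rafi~\cite[Section 3]{BDR:CSS},
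building on Rosendal and Solecki~\cite{RS:AC}, use such factorizations and commutators,
together with Baire category, diagonal and pigeonhole arguments, to prove automatic
continuity for homeomorphism groups of stable Stone spaces. Our point is that everything
except the one infinite product can be chosen in $\Sym\N$, so that arguments of the
latter kind need not be repeated.

The proof of Theorem~\ref{thm:aut} occupies Sections~\ref{sec:fbp}, \ref{sec:sip}
and~\ref{sec:cof}. It is independent of Sections~\ref{sec:lim} and~\ref{sec:free}, which
contain the proof of Theorem~\ref{thm:rep}.

\section{Preliminaries}

Here we fix notation and list the standard results that we take for granted.

\subsection{Notation}
We write $\N:=\{1,2,\dots\}$ and $[\ell]:=\{1,\dots,\ell\}$, so $[0]=\emptyset$. Maps are
composed from right to left, and $G_x$ is the stabilizer of $x$ in a group $G$. Algebras
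are non-empty. As there are only countably many operations on $A$, we may assume that the
signature is countable. For general algebra we refer to~\cite{BS:CUA}.

\subsection{The Cantor space}
A non-empty open subset of $X$ is homeomorphic to $X$ if it is compact, and to
$\N\times X$ otherwise. The one-point compactification of $\N\times X$ is homeomorphic to
$X$, and so is a disjoint union of finitely many (at least one) copies of $X$. The group
$\Homeo X$ is $k$-transitive for every $k$.

\begin{lem}\label{lem:fibers}
Let $p,q$ be continuous maps from $X$ onto the same finite discrete set, with
$p(x_i)=q(x_i)$ for all $i\in[n]$. Then $q=p\psi$ for some $\psi\in\Homeo X$ that fixes
$x_1,\dots,x_n$.
\end{lem}

\begin{proof}
For each value $v$, the Cantor spaces $q^{-1}(v)$ and $p^{-1}(v)$ contain the same points
$x_i$. Map the first onto the second by a homeomorphism fixing those points.
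\end{proof}

\subsection{Congruences of Mal'cev algebras}\label{sec:comm}
Congruences $\beta,\gamma$ of a Mal'cev algebra $\C$ satisfy
$\beta\vee\gamma=\beta\circ\gamma$. Their commutator $[\beta,\gamma]$ is contained in
$\beta\wedge\gamma$ and distributes over joins in each argument. A quotient $\C/\mu$ is
abelian if and only if $[1,1]\leq\mu$, where $1$ is the total congruence. See
\cite[Chapters 3--5]{FM:CTC}.

\subsection{Generalized Fra\"iss\'e limits}
Let $K$ be a countable class of finite structures. It has the \emph{joint embedding
property} (JEP) if any two members embed into a third. It has the \emph{amalgamation
property} (AP) if for any embeddings $\varphi_1,\varphi_2$ of one member into two others
there are embeddings $u_1,u_2$ of the latter into a common member with
$u_1\varphi_1=u_2\varphi_2$. The \emph{generalized Fra\"iss\'e limit} of a class with
these properties is the countable structure $\C$ determined up to isomorphism by the
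following conditions (see \cite[Exercise 7.1.11]{Ho:MT}):
\begin{itemize}
\item[(F1)] a finitely generated structure embeds into $\C$ if and only if it embeds into
a member of $K$;
\item[(F2)] $\C$ is a direct limit of members of $K$;
\item[(F3)] isomorphisms between copies in $\C$ of a member of $K$ extend to
automorphisms of $\C$.
\end{itemize}

\subsection{The symmetric group}
Let $\Sigma:=\Sym\N$, and for $\ell\geq0$ let $\Sigma_{[\ell]}$ be the pointwise
stabilizer of $[\ell]$.

\begin{thm}[Dixon, Neumann, Thomas~\cite{DNT:SSI}]\label{thm:DNT}
Every subgroup of $\Sigma$ of index less than $2^{\aleph_0}$ contains $\Sigma_{[\ell]}$
for some $\ell\in\N$.
\end{thm}

\begin{thm}[{Macpherson, Neumann~\cite{MN:SIS}; Bergman~\cite[Theorems 5, 6, Lemma 10]{Be:GIS}}]
\label{thm:Bergman}
The group $\Sigma$ has uncountable strong cofinality.
\end{thm}

\section{Filtered Boolean powers}\label{sec:fbp}

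From now on we write
\[ \D:=\ABxe,\quad G:=\Aut\D,\quad \Gamma:=\Aut\A,\quad
X^\circ:=X\setminus\{x_1,\dots,x_n\}. \]
The algebra $\D$ is countably infinite, and the values of an element of $D$ at finitely
many points of $X^\circ$ can be prescribed arbitrarily.

\subsection{Homomorphisms}
The hypothesis that $\A$ is non-abelian enters only through the next lemma. Its proof is
the usual one for J\'onsson's Lemma in its commutator form
(cf.~\cite[Chapter 10]{FM:CTC}).

\begin{lem}\label{lem:hom}
Let $Y$ be a Cantor space or a finite discrete space, let $\C\leq\A^Y$ consist of
continuous functions, and let $\varphi\colon\C\to\A$ be a surjective homomorphism. Then
there are $y\in Y$ and $\alpha\in\Gamma$ with $\varphi(f)=\alpha(f(y))$ for all $f\in C$.
\end{lem}

\begin{proof}
The kernel $\mu$ of $\varphi$ is a maximal congruence. If $\beta,\gamma\nleq\mu$, then
\[ [1,1]=[\beta\vee\mu,\gamma\vee\mu]\leq(\beta\wedge\gamma)\vee\mu, \]
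and so $\beta\wedge\gamma\nleq\mu$ because $\A$ is non-abelian.

For clopen $b\subseteq Y$ let $\theta_b$ be the kernel of restriction to $b$. Then
$\theta_Y\leq\mu$, $\theta_\emptyset\nleq\mu$ and
$\theta_{b\cup c}=\theta_b\wedge\theta_c$. By repeated subdivision we therefore find
clopens $b_1\supseteq b_2\supseteq\dots$ shrinking to a point $y$ with
$\theta_{b_j}\leq\mu$ for all $j$. Two continuous functions that agree at $y$ agree on
some $b_j$. Hence $\varphi(f)=\alpha(f(y))$ for a homomorphism $\alpha$ from a subalgebra
of $\A$ onto $\A$. Since $A$ is finite, $\alpha\in\Gamma$.
\end{proof}

\subsection{Automorphisms}
For a space $Z$ and a subgroup $\Delta\leq\Gamma$, let $L(Z,\Delta)$ be the group of all
maps
\[ Z\times A\to Z\times A,\quad (z,a)\mapsto(\psi(z),\alpha_z(a)), \]
where $\psi\in\Homeo Z$ and $z\mapsto\alpha_z$ is a locally constant map from $Z$ to
$\Delta$. It acts by automorphisms on the algebra of continuous functions $Z\to A$, by
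moving their graphs. Membership in it is a local condition: a bijection of $Z\times A$
lies in $L(Z,\Delta)$ if it agrees with some element of $L(Z,\Delta)$ over each part of a
partition of $Z$ into open sets.

Call a non-empty clopen $b\subseteq X$ \emph{unmarked} if it contains no $x_i$,
\emph{marked} if it contains exactly one, and \emph{admissible} in either case. Put
\[ G(b):=\begin{cases}
L(b,1)=\Homeo b & \text{if $b$ is unmarked},\\
L(b\setminus\{x_i\},\Gamma_{e_i}) & \text{if $b$ is marked and } x_i\in b.
\end{cases} \]
In the second case $G(b)$ preserves the property of being equal to $e_i$ outside a compact
subset of $b\setminus\{x_i\}$. So in both cases $G(b)$ acts faithfully on $\D$, changing
no values outside $b$, and we regard it as a subgroup of $G$. Note that $c\subseteq b$
implies $G(c)\leq G(b)$. If $b$ is unmarked and $x\in b$, then one-point compactification
and $2$-transitivity give, respectively,
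\begin{gather}
G(b)_x=L(b\setminus\{x\},1),\label{eq:point}\\
G(b)=G(b)_x\cup G(b)_x\,g\,G(b)_x\quad\text{for every } g\in G(b)\setminus G(b)_x.
\label{eq:two}
\end{gather}

A partition $P$ of $X$ into admissible clopens is called \emph{admissible} as well. The
elements of $D$ that are constant on each part of $P$ form a finite subalgebra
$\D_P\cong\A^{|P|-n}$. Let $G_P$ be its pointwise stabilizer in $G$. The following lemma
takes the place of the descriptions of $G$ in \cite[Theorem C]{Ap:BPG} and
\cite[Theorem 3.6]{MR:FBP}.

\begin{lem}\label{lem:stab}
If $e_1,\dots,e_n$ lie in distinct $\Gamma$-orbits and $P$ is an admissible partition,
then $G_P=\prod_{b\in P}G(b)$.
\end{lem}

\begin{proof}
The inclusion $\supseteq$ is clear. Let $g\in G_P$. For $x\in X^\circ$,
Lemma~\ref{lem:hom} yields $\psi(x)\in X$ and $\alpha_x\in\Gamma$ such that
\begin{equation}\label{eq:local}
(gf)(x)=\alpha_x\bigl(f(\psi(x))\bigr)\quad\text{for all } f\in D.
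\end{equation}
The left side takes all values in $A$, so $\psi(x)\in X^\circ$. Clearly $\psi(x)$ and
$\alpha_x$ are unique. It follows that the map obtained in the same way from $g^{-1}$ is
inverse to $\psi$.

Let $c$ be an unmarked clopen containing $\psi(x)$. Choose $f_a\in D$ for $a\in A$ that
all agree outside $c$ and satisfy $f_a(c)=\{a\}$. The finitely many functions $gf_a$ are
constant near $x$. So for all $y$ near $x$ we have $\alpha_y(f_a(\psi(y)))=\alpha_x(a)$
for all $a\in A$, which forces $\psi(y)\in c$ and $\alpha_y=\alpha_x$. Thus
$x\mapsto\alpha_x$ is locally constant and $\psi$ is continuous. By symmetry
$\psi\in\Homeo X^\circ$. By~\eqref{eq:local}, $g$ moves graphs by the element
$(\psi(x),a)\mapsto(x,\alpha_x(a))$ of $L(X^\circ,\Gamma)$.

Now let $b\in P$ and $x\in b\cap X^\circ$. Then $f(x)=\alpha_x(f(\psi(x)))$ for all
$f\in D_P$. If $b$ is unmarked, varying the value of $f$ on $b$ alone shows that
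$\psi(x)\in b$ and $\alpha_x=\id$. If $x_i\in b$, then $f(\psi(x))$ does not depend on
$f\in D_P$. So $\psi(x)$ lies in the part containing some $x_j$, and $\alpha_x(e_j)=e_i$.
By hypothesis $j=i$, so $\psi(x)\in b$ and $\alpha_x\in\Gamma_{e_i}$. Hence $g$ restricts
to an element of $G(b)$ over each $b\in P$.
\end{proof}

\subsection{Isomorphisms}
The hypothesis of Lemma~\ref{lem:stab} is no restriction. This is
\cite[Corollary 3.8]{MR:FBP}, and we include a condensed form of its proof.

\begin{lem}\label{lem:iso}
The isomorphism type of $\D$ depends only on the set of orbits
$\{\Gamma e_1,\dots,\Gamma e_n\}$.
\end{lem}

\begin{proof}
Applying some $\alpha\in\Gamma$ to the values of all functions on a marked neighborhood
of $x_i$ is an isomorphism that replaces $e_i$ by $\alpha(e_i)$. So we may take all $e_i$
from a fixed set of orbit representatives. If $e_i=e_j$ with $i\neq j$, we may identify
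$x_i$ with $x_j$: the quotient space is the one-point compactification of
$X\setminus\{x_i,x_j\}$, hence a Cantor space. This removes repetitions. Finally, the
position of the points is irrelevant because $\Homeo X$ is $n$-transitive.
\end{proof}

\subsection{$\omega$-categoricity}

\begin{proof}[Proof of Theorem~\ref{thm:aut}\eqref{it:cat}]
A $k$-tuple over $D$ is a continuous map $X\to A^k$ that sends each $x_i$ to
$(e_i,\dots,e_i)$. By Lemma~\ref{lem:fibers}, two such maps with the same image lie in
the same $G$-orbit. So $G$ has finitely many orbits on $D^k$ for every $k$. By the
Ryll-Nardzewski Theorem~\cite[Theorem 7.3.1]{Ho:MT} this is equivalent to
$\omega$-categoricity.
\end{proof}

\section{The generalized Fra\"iss\'e limit}\label{sec:lim}

We prove homogeneity first and obtain amalgamation from it. We need the following
well-known fact, in which $\pi_j$ denotes the $j$-th projection.

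\begin{lem}\label{lem:power}
Every non-constant homomorphism $\varphi\colon\A^k\to\A$ equals $\alpha\pi_j$ for unique
$\alpha\in\Gamma$ and $j\in[k]$.
\end{lem}

\begin{proof}
Say $\varphi$ depends on its first argument. If $\varphi(a,c)=\varphi(a',c)$ holds for one
$c\in A^{k-1}$, then it holds for all, since $(a',d)=m((a',c),(a,c),(a,d))$. So this
condition on $(a,a')$ defines a congruence of $\A$. It is not total, and hence it is
equality. Thus $a\mapsto\varphi(a,c)$ is a bijection of $A$, and Lemma~\ref{lem:hom}
applies to $\varphi$. Uniqueness is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}\eqref{it:lim}]
Every $\A^k$ with $k\geq1$ is isomorphic to some $\D_P$, and $\D$ is the union of a chain
of these subalgebras. This gives (F1), (F2) and the JEP.

For (F3) we show that $G$ is transitive on the embeddings $u\colon\A^k\to\D$. Such an
embedding is determined by the homomorphisms
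\[ u_x\colon\A^k\to\A,\ a\mapsto u(a)(x)\qquad(x\in X), \]
and $x\mapsto u_x$ is locally constant. Use Lemma~\ref{lem:power} to put
$\alpha_x:=\alpha$ if $u_x=\alpha\pi_j$, and $\alpha_x:=\id$ if $u_x$ is constant. Since
$u_{x_i}$ has constant value $e_i$, applying $\alpha_x^{-1}$ to the value at each point
$x$ is an automorphism of $\D$. After composing $u$ with it, every $u_x$ is a projection
or a constant homomorphism. All projections occur because $u$ is injective, and all
constant homomorphisms occur at $x_1,\dots,x_n$. By Lemma~\ref{lem:fibers}, applied to
the maps $x\mapsto u_x$, any two embeddings of this form lie in the same $G$-orbit.

For the AP, let $\varphi_i\colon\A^k\to\A^{k_i}$ be embeddings for $i\in[2]$, and choose
embeddings $u_i\colon\A^{k_i}\to\D$. By the transitivity just proved we can arrange that
$u_1\varphi_1=u_2\varphi_2$. The images of $u_1$ and $u_2$ lie in a common $\D_P$, which
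is the required amalgam.
\end{proof}

\section{The countable free algebra}\label{sec:free}

As in \cite{MR:FBP}, we represent $\F$ by term functions and use lexicographically least
orbit representatives. The $\theta$-classes are determined by one more application of
Lemma~\ref{lem:hom}.

\begin{proof}[Proof of Theorem~\ref{thm:rep}\eqref{it:free}]
Identify $\F$ with the algebra of term functions from the Cantor space $Y:=A^\N$ to $A$.
These are continuous, so $\F$ embeds into $\A^\B$. They are also equivariant for the
coordinatewise action of $\Gamma$ on $Y$. Let $S\subseteq Y$ be the union of the finitely
many closed sets $C^\N$, where $\C$ is a proper subalgebra of $\A$. As $\theta$ consists
of the identities of $W$, it is the kernel of restriction to $S$. We claim that for all
$t\in F$
\begin{equation}\label{eq:class}
t/\theta=\{f\colon Y\to A\st f\text{ is continuous and equivariant, } f|_S=t|_S\}.
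\end{equation}

The inclusion $\subseteq$ is clear. Let $f$ belong to the right side. For large $k$ we
may view $f$ as a function on $A^k$ and $t$ as a member of the algebra $\F_k$ of $k$-ary
term functions. They agree on all tuples that do not generate $\A$, since these extend to
points of $S$. Among all $s\in F_k$ that agree with $f$ on these tuples, choose one for
which $T:=\{a\in A^k\st s(a)=f(a)\}$ is maximal. The set $T$ is $\Gamma$-invariant.

Suppose there is $a\in A^k\setminus T$. Evaluation at $a$ maps $\F_k$ onto $\A$, so its
kernel $\mu$ is maximal. Let $\rho$ be the kernel of restriction to $T$. If
$\rho\leq\mu$, then Lemma~\ref{lem:hom} for $\F_k|_T$ gives $b\in T$ and
$\alpha\in\Gamma$ with $r(a)=\alpha(r(b))$ for all $r\in F_k$. Taking for $r$ the
projections yields $a=\alpha b\in T$, which is false. So $\rho\circ\mu=\rho\vee\mu=1$.
Hence some element of $F_k$ agrees with $s$ on $T$ and has the value $f(a)$ at $a$,
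contrary to maximality. Thus $f=s$, and \eqref{eq:class} follows.

Order $A$ linearly, and let $Z$ consist of those $y\in Y\setminus S$ that are
lexicographically least in their $\Gamma$-orbit. Each $y\in Y\setminus S$ has an initial
segment that generates $\A$. This segment is moved by every non-trivial element of
$\Gamma$, so it decides whether $y\in Z$. Hence $Z$ is clopen in the dense open set
$Y\setminus S$, which is the disjoint union of the sets $\alpha Z$ for $\alpha\in\Gamma$.

Now assume that $t/\theta$ is a subalgebra, that is, all values of $t$ on $S$ are
idempotents. By~\eqref{eq:class}, restriction to $Z$ is an isomorphism from $t/\theta$
onto
\[ N:=\{f\colon Z\to A\text{ continuous}\st f=t\text{ outside a compact subset of }Z\}. \]
Its inverse extends $f$ equivariantly to $Y\setminus S$ and by $t$ on $S$.

The sets $Z_a:=Z\cap t^{-1}(a)$ for $a\in A$ are open in $Y$. If $a$ is not an
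idempotent, then $t^{-1}(a)$ misses $S$, and so $Z_a$ is compact. If $e$ is an
idempotent, then $t^{-1}(\Gamma e)\setminus S=\bigcup_{a\in\Gamma e}\Gamma Z_a$
accumulates at $(e,e,\dots)\in S$, and so $Z_a$ is non-compact for some $a\in\Gamma e$.
Adding a point $\infty_a$ at infinity to each non-compact $Z_a$ turns $Z$ into a Cantor
space, and $N$ into the filtered Boolean power defined by the conditions
$f(\infty_a)=a$. Every $\Gamma$-orbit of idempotents occurs among these $a$, so this
power is isomorphic to $\D$ by Lemma~\ref{lem:iso}.
\end{proof}

\section{Small index property}\label{sec:sip}

\subsection{Products of conjugates of the symmetric group}
Let $\Delta\leq\Gamma$ and $L:=L(\N\times X,\Delta)$. The space on which $L$ acts is the
disjoint union of the compact open \emph{blocks} $B_i:=\{i\}\times X\times A$ for
$i\in\N$. We regard $\Sigma=\Sym\N$ as a subgroup of $L$ acting on the first coordinate.
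An element of $L$ is \emph{supported on} $T\subseteq\N$ if it is the identity on $B_i$
for all $i\notin T$. It is \emph{thin} if it is the identity on infinitely many blocks.
For $\ell\geq0$ let $L_{[\ell]}$ be the subgroup of elements that are the identity on
$B_1,\dots,B_\ell$.

\begin{lem}\label{lem:thin}
Every $g\in L_{[\ell]}$ has the form $qrp^{-1}$ with thin $q,r\in L_{[\ell]}$ and
$p\in\Sigma_{[\ell]}$.
\end{lem}

\begin{proof}
By compactness, each $gB_i$ and each $g^{-1}B_i$ meets only finitely many blocks. So we
can choose inductively an infinite set $I\subseteq\N\setminus[\ell]$ such that
$gB_i\cap B_j=\emptyset$ for all distinct $i,j\in I$. Split $I$ into three infinite sets,
and let $V_1,V_2,V_3$ be the corresponding unions of blocks. The clopen set $gV_2$ is
disjoint from $V_1$, from $V_3$ and from $B_1,\dots,B_\ell$.

Choose $p\in\Sigma_{[\ell]}$ with $pV_1=V_2$. Let $q\in L_{[\ell]}$ be the involution
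that equals $gp$ on $V_1$, equals $(gp)^{-1}$ on $gV_2$, and is the identity elsewhere.
Then $q$ is the identity on $V_3$, and $r:=qgp$ is the identity on $V_1$.
\end{proof}

\begin{lem}\label{lem:key}
For $k\in\N$ let $\ell_k\geq0$ and $g_k\in L_{[\ell_k]}$. Then there is a single
$w\in L$ such that for all $k\in\N$
\[ g_k\in\Sigma_{[\ell_k]}\cdot w\Sigma_{[\ell_k]}w^{-1}\cdot\Sigma_{[\ell_k]}\cdot
w\Sigma_{[\ell_k]}w^{-1}\cdot\Sigma_{[\ell_k]}. \]
\end{lem}

\begin{proof}
Factor each $g_k$ by Lemma~\ref{lem:thin} and list all the thin factors in one sequence.
After renumbering, it suffices to find, for given thin $h_k\in L_{[\ell_k]}$, an element
$w\in L$ such that
\begin{equation}\label{eq:three}
h_k\in\Sigma_{[\ell_k]}\cdot w\Sigma_{[\ell_k]}w^{-1}\cdot\Sigma_{[\ell_k]}
\quad\text{for all }k\in\N.
\end{equation}
Choose pairwise disjoint infinite sets $T_{k,j}\subseteq\N\setminus[\ell_k]$ for
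$(k,j)\in\N\times\Z$. Being thin, $h_k$ is supported on an infinite, co-infinite subset of
$\N\setminus[\ell_k]$. Conjugating $h_k$ by an element of $\Sigma_{[\ell_k]}$ does not
affect~\eqref{eq:three}, so we may assume that $h_k$ is supported on $T_{k,0}$.

Let $s_k\in\Sigma_{[\ell_k]}$ map $T_{k,j}$ onto $T_{k,j+1}$ for all $j\in\Z$ and fix all
other numbers. Then $s_k^jh_ks_k^{-j}$ is supported on $T_{k,j}$. As these sets are
disjoint, we can define
\[ w:=\prod_{k\in\N}\ \prod_{j\geq0}s_k^jh_ks_k^{-j}\ \in L. \]
The conjugate $s_kws_k^{-1}$ is the same product with the factor indexed by $(k,0)$
omitted. Hence $w=h_k\cdot s_kws_k^{-1}$, that is,
\[ h_k=ws_kw^{-1}\cdot s_k^{-1}. \]
This proves~\eqref{eq:three}.
\end{proof}

\begin{cor}\label{cor:tail}
Every subgroup $H\leq L$ of index less than $2^{\aleph_0}$ contains $L_{[k]}$ for some
$k\in\N$.
\end{cor}

\begin{proof}
Otherwise choose $g_k\in L_{[k]}\setminus H$ for all $k\in\N$, and take $w$ from
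Lemma~\ref{lem:key} with $\ell_k=k$. The subgroup $\Sigma\cap H\cap w^{-1}Hw$ has index
less than $2^{\aleph_0}$ in $\Sigma$. By Theorem~\ref{thm:DNT} it contains some
$\Sigma_{[k]}$. Then $H$ contains $\Sigma_{[k]}$ and $w\Sigma_{[k]}w^{-1}$, and hence
$g_k$, a contradiction.
\end{proof}

\subsection{From neighborhoods to the filtered Boolean power}

\begin{proof}[Proof of Theorem~\ref{thm:aut}\eqref{it:sip}]
Lemma~\ref{lem:iso} lets us take $e_1,\dots,e_n$ from distinct $\Gamma$-orbits. Let
$H\leq G$ have index less than $2^{\aleph_0}$. We claim that every $x\in X$ lies in an
admissible clopen $c$ with $G(c)\leq H$.

If $x=x_i$, choose a marked clopen $b\ni x$ and identify $b\setminus\{x\}$ with
$\N\times X$. Then $G(b)$ becomes the group $L$ for $\Delta=\Gamma_{e_i}$. Its subgroup
$L_{[k]}$ is $G(c)$, where the clopen $c\ni x$ is obtained from $b$ by removing the first
$k$ copies of $X$. So the claim follows from Corollary~\ref{cor:tail} applied to
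$H\cap G(b)$.

If $x\in X^\circ$, choose an unmarked clopen $b\ni x$. By~\eqref{eq:point}, the same
argument with $\Delta=1$ gives a clopen $c$ with $x\in c\subseteq b$ and $G(c)_x\leq H$.
In $G(c)$, the subgroup $G(c)_x$ has index $|c|=2^{\aleph_0}$, while $H\cap G(c)$ has
smaller index. So $H$ contains an element of $G(c)\setminus G(c)_x$, and $G(c)\leq H$
by~\eqref{eq:two}. This proves the claim.

Finitely many of these sets $c$ cover $X$. Making them disjoint, we obtain an admissible
partition $P$ with $G(b)\leq H$ for all $b\in P$. By Lemma~\ref{lem:stab}, $H$ contains
the pointwise stabilizer of the finite set $D_P$.
\end{proof}

\section{Cofinality and Bergman property}\label{sec:cof}

A second application of Lemma~\ref{lem:key} settles the local case.

\begin{lem}\label{lem:cof}
For every $\Delta\leq\Gamma$, the group $L=L(\N\times X,\Delta)$ has uncountable strong
cofinality.
\end{lem}

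\begin{proof}
Suppose $(U_k)_{k\in\N}$ is an exhaustion of $L$ by proper subsets. Choose
$g_k\in L\setminus U_k$, and take $w$ from Lemma~\ref{lem:key} with $\ell_k=0$. By
Theorem~\ref{thm:Bergman}, some $U_i$ contains $\Sigma\cup\{w,w^{-1}\}$. Then
$g_k\in U_i^9\subseteq U_{i+4}$ for all $k$, which is false for $k=i+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}\eqref{it:cof}]
Again take $e_1,\dots,e_n$ from distinct $\Gamma$-orbits. Fix an exhaustion of $G$, and
call a subset \emph{bounded} if it is contained in a member of the exhaustion. Finite sets
and subgroups with uncountable strong cofinality are bounded, and so are finite unions and
finite products of bounded sets.

Let $P$ be any admissible partition and let $b\in P$. If $b$ is marked, then $G(b)$ is
bounded by Lemma~\ref{lem:cof}. If $b$ is unmarked, then $G(b)$ is bounded by the same
lemma together with~\eqref{eq:point} and~\eqref{eq:two}. So $G_P$ is bounded by
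Lemma~\ref{lem:stab}.

Finally, $G_P$ is the stabilizer of a tuple $d$ that lists $D_P$. Its double cosets
$G_PgG_P$ correspond bijectively to the $G$-orbits of the pairs $(d,gd)$, and there are
only finitely many of these by the proof of Theorem~\ref{thm:aut}\eqref{it:cat}. Each
double coset is bounded, and therefore $G$ is bounded.
\end{proof}

\end{document}
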